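\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Hl}{H^1_{\rm loc}}
\newcommand{\Sha}{{\rm Sha}}
\newcommand{\Sw}{{\rm Sha}^1_\omega}
\newcommand{\Vs}{V^{\rm ss}}
\newcommand{\Gb}{\overline{G}}

\title{On uniform local-global divisibility\\ in commutative algebraic groups}
\author{Claude}
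\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a connected commutative algebraic group of dimension $g$ over a number field of degree $d$. For $p$ large in terms of $g$ alone, we prove that a counterexample to the local-global divisibility by $p^n$ in $\A$ forces $\A[p]$ to have an irreducible subquotient whose determinant has bounded order. We complement this with a $p$-adic estimate valid at every prime. Suppose that each geometrically simple factor of the abelian part of $\A$ is an elliptic curve or has potentially good reduction everywhere. We deduce that one integer, depending only on $g$ and $d$, kills the obstruction to the local-global divisibility by every integer. This gives a uniform answer, for these groups, to the question of Dvornicich and Zannier and, for the abelian varieties among them, to the question of Cassels.
\end{abstract}

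\section{Introduction}

Throughout the paper, $\A$ is a connected commutative algebraic group over a number field $k$.

\bigskip\noindent P{\small ROBLEM}: \emph{Let $q$ be a positive integer. If a point of $\A(k)$ lies in $q\A(k_v)$ for almost all places $v$ of $k$, does it lie in $q\A(k)$?}

\bigskip\noindent This is the \emph{Local-Global Divisibility Problem} of R. Dvornicich and U. Zannier \cite{DZ}. By Kummer theory, the obstruction lies in the group
\[
\Sw(k,\A[q])=\{\xi\in H^1(k,\A[q]) \mid \xi_v=0 \text{ for almost all } v\}.
\]
For abelian varieties the same groups govern a question of J. W. S. Cassels: are the elements of the Tate--Shafarevich group $\Sha(\A/k)$ divisible in $H^1(k,\A)$? (See \cite{CS}, \cite{Cre}.)

For a fixed abelian variety, both questions have a positive answer when $q$ is a power of a large prime $p$, because the image of Galois then contains nontrivial homotheties. Dvornicich and Zannier \cite{DZ3} asked whether, for elliptic curves, the bound on $p$ can be taken independent of the curve. L. Paladino, G. Ranieri and E. Viada showed that it can, first for $q=p^2$ \cite{PRV1} and then for $q=p^n$ \cite{PRV2}. They proved that a counterexample yields a rational point of order $p$, and applied the theorem of L. Merel \cite{Mer}.

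In higher dimension the bound must depend on the dimension, since B. Creutz \cite{Cre} answered the question of Cassels negatively over $\Q$ for every $p$. Vanishing criteria were given by M. \c{C}iperiani and J. Stix \cite{CS}, and by Paladino \cite{Pal} for $q=p$. The work closest to ours is that of F. Gillibert and G. Ranieri. They extended the theorem of \cite{PRV2} to polarized abelian surfaces \cite{GR1} and to varieties of $\GL_2$-type \cite{GR2}. They assume that $k\cap\Q(\zeta_p)=\Q$, and they exclude primes depending on the polarization or on the endomorphism ring. Their criterion in arbitrary dimension \cite{GR1} requires the vanishing of $H^1(\Gal(k(\A[p])/k),\A[p])$.

We know of no uniform bound in the literature even for abelian varieties isogenous to products of elliptic curves. This case does not reduce formally to dimension one, since the degree of the isogeny may be divisible by any power of $p$.

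We obtain a uniform statement in every dimension, for all $q$ at once. Recall that $\A$ is an extension of an abelian variety $\B$ by the product of a torus and a vector group. Given an integer $\ell$, we call $\A$ \emph{$\ell$-admissible} if every simple factor of $\B_{\overline{k}}$ of dimension at least $2$ has good reduction at two places of $\overline{k}$ with distinct residue characteristics at most $\ell$. The places may depend on the factor. Nothing is required of the elliptic factors, and every $\A$ is $\ell$-admissible for some $\ell$.

\begin{thm}\label{main}
For all $g,d,\ell$ there is a positive integer $N=N(g,d,\ell)$ with the following property. If $[k:\Q]\le d$ and $\A$ is $\ell$-admissible of dimension at most $g$, then
\[
N\cdot\Sw(k,\A[q])=0\qquad\text{for every } q\ge 1.
\]
\end{thm}

\begin{cor}\label{cor}
For all $g,d$ there is a positive integer $N=N(g,d)$ with the following property. Let $[k:\Q]\le d$ and $\dim\A\le g$. Suppose that every simple factor of $\B_{\overline k}$ is an elliptic curve or has good reduction everywhere. Then, for every $q\ge1$:
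\begin{itemize}
\item[(i)] if $P\in\A(k)$ lies in $q\A(k_v)$ for almost all $v$, then $NP\in q\A(k)$;
\item[(ii)] if $\A$ is an abelian variety, then $N\cdot\Sha(\A/k)\subseteq qH^1(k,\A)$.
\end{itemize}
In particular, both questions have a positive answer for all powers of all primes $p\nmid N$.
\end{cor}

\begin{proof}
Take $N=N(g,d,3)$. The Kummer map $\A(k)/q\A(k)\to H^1(k,\A[q])$ is injective and sends $P$ into $\Sw(k,\A[q])$. This gives (i).

The obstruction to dividing an element of $\Sha(\A/k)$ by $q$ is a class of $H^2(k,\A[q])$ which is trivial at every place. By Poitou--Tate duality \cite[I.4.10]{Mil}, the group of such classes is dual to a subgroup of $\Sw(k,\A^\vee[q])$. The dual $\A^\vee$ is isogenous to $\A$, so it is $3$-admissible. This gives (ii).
\end{proof}

Simple factors with complex multiplication, and surfaces with quaternionic multiplication, have potentially good reduction everywhere. They are therefore allowed in Corollary~\ref{cor}.

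The large primes are controlled by the next theorem, which needs no admissibility. It identifies what replaces the torsion point of \cite{PRV1} in arbitrary dimension. By a \emph{constituent} of a module we mean an irreducible subquotient.

\begin{thm}\label{det}
For every $g$ there is a constant $c(g)$ with the following properties. Suppose that $\dim\A\le g$, that $p>c(g)$ is prime, and that $\Sw(k,\A[p^n])\ne0$ for some $n$.
\begin{itemize}
\item[(i)] The Galois module $\A[p]$ has a constituent $W$ such that the character $\det W$ has order at most $c(g)$.
\item[(ii)] Suppose that $\A$ is an abelian surface and $p>4c(2)[k:\Q]+1$. Then, over an extension of $k$ of degree at most $6c(2)$, the surface $\A$ is isogenous to one with a rational point of order $p$.
\end{itemize}
\end{thm}

We do not know how to remove the dependence on $\ell$ from Theorem~\ref{main}. For abelian surfaces, part (ii) shows that a uniform bound on torsion primes would bound the exceptional primes uniformly. Remark~\ref{example} shows that group theory alone cannot turn (i) into a torsion point in general. Our results are unconditional. In particular we do not use the Bombieri--Lang conjecture, whose consequences for elliptic curves are studied in \cite{Tur}.

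The proofs use determinants in place of homotheties. For large $p$, a theorem of M. Larsen and R. Pink provides central elements which act on each constituent through a norm. A lemma of Gillibert and Ranieri then gives the vanishing. For fixed $p$, we linearize the cocycle and decompose it according to the norms of the eigenvalues of a single Galois element. The resulting bound does not depend on the lattice, which is what allows arbitrary isogenies. Section~\ref{sec2} collects the tools, and the proofs are in Section~\ref{sec3}.

\section{Preliminary results}\label{sec2}

Let $p$ be a prime. The Tate module $T=T_p\A$ is free over $\Z_p$, of rank $m\le 2\dim\A$. Let $G\subseteq\GL(T)$ be the image of $\Gal(\overline k/k)$, and let $G_n$ be its image in the automorphism group of $\A[p^n]=T/p^nT$. Put $V=\A[p]$. Let $\Vs$ be the semisimplification of $V$, and let $\Gb$ be the image of $G$ in $\GL(\Vs)$. The kernel of $G_n\to\Gb$ is a $p$-group. We write $\chi$ for the cyclotomic character and normalize $v_p(p)=1$. All cocycles are continuous.

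\begin{defn}[Dvornicich, Zannier \cite{DZ}]
Let $M$ be a finite module over a profinite group $\Sigma$. A cocycle $Z\colon\Sigma\to M$ \emph{satisfies the local conditions} if $Z_\sigma\in(\sigma-1)M$ for all $\sigma\in\Sigma$. The classes of such cocycles form a subgroup $\Hl(\Sigma,M)$ of $H^1(\Sigma,M)$.
\end{defn}

By the Chebotarev theorem, a cocycle representing a class of $\Sw(k,\A[p^n])$ satisfies the local conditions. In particular it vanishes on the elements acting trivially on $\A[p^n]$. Hence, as in \cite{DZ},
\begin{equation}\label{incl}
\Sw(k,\A[p^n])\subseteq\Hl(G,\A[p^n])=\Hl(G_n,\A[p^n]).
\end{equation}
Restriction to a subgroup preserves the local conditions. If the subgroup has finite index, this index kills the kernel of restriction. We use both facts freely.

We need the following three theorems.

\begin{thm}[Merel \cite{Mer}]\label{merel}
The order of $\E(k)_{\rm tors}$, for an elliptic curve $\E$ over $k$, is bounded in terms of $[k:\Q]$ alone.
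\end{thm}

\begin{thm}[Katz {\cite[Theorem 2]{Kat}}]\label{katz}
Let $\E$ be an elliptic curve over $k$. If an integer $q$ divides $|\E(\F_v)|$ for almost all $v$, then $q$ divides $|\E'(k)_{\rm tors}|$ for some curve $\E'$ which is $k$-isogenous to $\E$.
\end{thm}

\begin{thm}[Larsen, Pink {\cite[Theorem 0.2]{LP}}]\label{LP}
For every $m$ there is an integer $J(m)$ such that, for every $p$, each subgroup $\Sigma$ of $\GL_m(\F_p)$ has normal subgroups $\Sigma_3\subseteq\Sigma_2\subseteq\Sigma_1$ as follows. The index $[\Sigma:\Sigma_1]$ is at most $J(m)$. The group $\Sigma_1/\Sigma_2$ is a direct product, possibly empty, of finite simple groups of Lie type in characteristic $p$. The group $\Sigma_2/\Sigma_3$ is abelian of order prime to $p$, and $\Sigma_3$ is a $p$-group.
\end{thm}

We set
\[
c(g)=(2g)!\,J(2g).
\]

\begin{lem}\label{structure}
Let $\dim\A\le g$ and $p>c(g)$. Then $\Gb$ has a normal subgroup $\Gb_0$ of index at most $J(2g)$ which is generated by its elements of $p$-power order together with a central subgroup $C$ of order prime to $p$.
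\end{lem}

\begin{proof}
Apply Theorem~\ref{LP} to $\Sigma=\Gb\subseteq\GL_{2g}(\F_p)$. A normal $p$-subgroup acts trivially on a semisimple module in characteristic $p$, so $\Sigma_3=1$. Put $\Gb_0=\Sigma_1$ and $C=\Sigma_2$. A simple group of order divisible by $p$ is generated by its $p$-elements. Thus $\Gb_0$ is generated by $C$ and by $p$-elements.

The abelian group $C$ acts faithfully and diagonalizably on $\Vs\otimes\overline{\F}_p$, through at most $2g$ characters. Conjugation by a $p$-element permutes these characters, and it does so trivially because $p>2g$. Hence the $p$-elements centralize $C$.
\end{proof}

For cyclic $\Gamma$, the next lemma and the idea of its proof are due to Gillibert and Ranieri \cite[Section 2]{GR1}.

\begin{lem}\label{GR}
Let $\Sigma=S\rtimes\Gamma$ be a finite group, with $S$ a $p$-group and $\Gamma$ abelian of exponent dividing $p-1$. Let $M$ be a $\Sigma$-module of $p$-power order with $M^\Gamma=0$. Then $\Hl(\Sigma,M)=0$.
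\end{lem}

\begin{proof}
We first show, by induction on $|S|$, that $S$ is generated by cyclic subgroups normalized by $\Gamma$. This is clear if $S$ is cyclic. Otherwise the Frattini quotient of $S$ is a direct sum of at least two $\Gamma$-stable lines. Their inverse images are proper $\Gamma$-stable subgroups which generate $S$, and the induction applies to them.

Let $Z$ satisfy the local conditions. As $H^1(\Gamma,M)=0$, we may assume that $Z$ vanishes on $\Gamma$. Let $\langle s\rangle\subseteq S$ be normalized by $\Gamma$. The class of $Z$ is trivial on $\langle s\rangle$, which has index prime to $p$ in $\langle s\rangle\Gamma$. So $Z$ is the coboundary of some $x\in M$ on $\langle s\rangle\Gamma$. Then $x\in M^\Gamma=0$, and $Z_s=0$. The zeros of a cocycle form a subgroup, whence $Z=0$.
\end{proof}

\begin{cor}\label{central}
In the situation of Lemma~\ref{structure}, suppose that the centre of $\Gb_0$ contains a subgroup $\Gamma$ of exponent dividing $p-1$ with $(\Vs)^\Gamma=0$. Then $\Hl(G_n,\A[p^n])=0$ for every $n$.
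\end{cor}

\begin{proof}
Let $\overline S$ be a $p$-Sylow subgroup of $\Gb_0$. It is also one of $\Gb$, since $p>J(2g)$. Let $S$ and $\Sigma$ be the inverse images in $G_n$ of $\overline S$ and of $\overline S\times\Gamma$. Then $S$ is a $p$-Sylow subgroup of $G_n$, and $\Sigma\cong S\rtimes\Gamma$ by the Schur--Zassenhaus theorem. The constituents of $\A[p^n]$ are those of $V$, so $\A[p^n]^\Gamma=0$. By Lemma~\ref{GR}, $\Hl(\Sigma,\A[p^n])=0$. Since $[G_n:\Sigma]$ is prime to $p$, the result follows.
\end{proof}

The last two lemmas concern the congruence subgroup $U_m=1+p^2{\rm M}_m(\Z_p)$. The logarithm and the exponential are inverse bijections between $U_m$ and $p^2{\rm M}_m(\Z_p)$.

\begin{lem}\label{lattice}
Every closed subgroup $\Sigma$ of $\GL_m(\Z_p)$ has an open normal subgroup $H\subseteq U_m$, of index bounded in terms of $p$ and $m$, such that $\log H$ is a $\Z_p$-module.
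\end{lem}

\begin{proof}
This is standard; we refer to \cite[Theorems 3.8, 3.10, 4.5, 5.2 and \S4.3]{DDMS}. The group $\Sigma\cap U_m$ is a torsion-free pro-$p$ group of rank at most $m^2$. It therefore has a powerful open characteristic subgroup $H$ of bounded index, and $H$ is uniform. For $h,h'\in H$, the element $h^{p^j}h'^{p^j}$ has a $p^j$th root in $H$. The logarithm of this root tends to $\log h+\log h'$ as $j\to\infty$. So the compact set $\log H$ is closed under addition, and it is a $\Z_p$-module.
\end{proof}

\begin{lem}\label{simult}
Given $p,s,t$, there is $t'$ with the following property. Let $\Sigma$ be a closed subgroup of $U_m$, and let $F_1,\dots,F_s$ be polynomials over $\Z_p$ in the matrix entries. Suppose that for each $i$ there is $h_i\in\Sigma$ with $v_p(F_i(h_i))\le t$. Then there is $\gamma\in\Sigma$ with $v_p(F_i(\gamma))\le t'$ for all $i$.
\end{lem}

\begin{proof}
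For $h\in U_m$, the coefficient of $x^j$ in $h^x=\exp(x\log h)$ is divisible by $p^j$. Hence
\[
f_i=F_i(h_1^{x_1}\cdots h_s^{x_s})\in\Lambda:=\Z_p[[px_1,\dots,px_s]].
\]
For $f\in\Lambda$, let $w(f)$ be the least valuation of a coefficient of $f$ as a series in the $x_j$. Evaluating at the $i$th basis vector gives $w(f_i)\le t$. By Gauss's lemma, $f_1\cdots f_s$ lies in $X=\{f\in\Lambda\mid w(f)\le st\}$.

The ring $\Lambda$ is compact for coefficientwise convergence, and evaluation at a point of $\Z_p^s$ is continuous on it. The set $X$ is closed, because its definition involves only the coefficients of degree at most $st$. A nonzero series does not vanish on all of $\Z_p^s$. So the open sets $\{f\mid v_p(f(x))\le j\}$, for $x\in\Z_p^s$ and $j\ge0$, cover $X$. Let $t'$ be the largest $j$ in a finite subcover. Then $v_p\big((f_1\cdots f_s)(x)\big)\le t'$ for some $x\in\Z_p^s$, and we take $\gamma=h_1^{x_1}\cdots h_s^{x_s}$.
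\end{proof}

\section{Local-global divisibility by $p^n$}\label{sec3}

We prove two group-theoretic propositions, one for large primes and one for a fixed prime. The theorems are deduced at the end of the section.

\begin{pro}[The case of a large prime]\label{large}
Let $\dim\A\le g$ and $p>c(g)$. Suppose that $\Hl(G_n,\A[p^n])\ne0$ for some $n$. Then $\Vs$ has an irreducible $\Gb_0$-submodule $U$ with $(\det U)^{(2g)!}=1$. Moreover, $V$ has a constituent $W$ such that $\det W$ has order at most $c(g)$ on $\Gb$.
\end{pro}

\begin{proof}
Let $\Gb_0$ and $C$ be as in Lemma~\ref{structure}. Put $r=(2g)!$ and
\[
\Gamma=\{z^{(p^r-1)/(p-1)}\mid z\in C\}.
\]
By Clifford's theorem, each constituent of $V$ is a direct sum of irreducible $\Gb_0$-modules, which are conjugate under $\Gb$. Let $U$ be one of them. Since $C$ is central in $\Gb_0$, the image of $\F_p[C]$ in $\End(U)$ is a field $\F_{p^f}$. Here $f\le2g$, so $f$ divides $r$. For $z\in C$, let $\nu(z)\in\F_p^*$ be the norm of its image in this field. As $(p^r-1)/(p^f-1)\equiv r/f \pmod{p-1}$, we have
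\begin{equation}\label{norm}
z^{(p^r-1)/(p-1)}\big|_U=\nu(z)^{r/f},\qquad \det(z|_U)=\nu(z)^{(\dim U)/f}.
\end{equation}
Thus $\Gamma$ acts on each $U$ by scalars in $\F_p^*$, and it has exponent dividing $p-1$.

By Corollary~\ref{central}, $\Gamma$ has a nonzero fixed vector in $\Vs$. It therefore acts trivially on some $U$. By \eqref{norm}, $(\det U)^r$ is trivial on $C$. It is also trivial on the $p$-elements, hence on $\Gb_0$.

Let $W$ be the constituent containing $U$. It is a sum of conjugates of $U$, so $(\det W)^r$ is trivial on $\Gb_0$. The order of $\det W$ on $\Gb$ is then at most $rJ(2g)=c(g)$.
\end{proof}

\begin{rem}\label{example}
In Proposition~\ref{large}, viewed as a statement on linear groups, one cannot bound the image of the group in $\GL(W)$. Let $M=\F_{p^2}^2$, of dimension $4$ over $\F_p$, and let $\Sigma$ consist of the matrices
\[
\sigma=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}\alpha&0\\0&\alpha^{1-p}\end{pmatrix},\qquad x\in\F_{p^2},\ \alpha\in\F_{p^2}^*.
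\]
The group law is $(x,\alpha)(x',\alpha')=(x+\alpha^px',\alpha\alpha')$, so $Z_\sigma=(x^p,0)$ is a cocycle. For $\sigma\ne1$ the image of $\sigma-1$ contains the first axis, so $Z$ satisfies the local conditions. It is not a coboundary, since it vanishes on the diagonal subgroup, which fixes no nonzero vector. The images of $\Sigma$ on the two constituents have orders $p^2-1$ and $p+1$. The second constituent has trivial determinant over $\F_p$.
\end{rem}

\begin{pro}[The case of a fixed prime]\label{small}
Given $p,m,t$, there is $b$ with the following property. Let $T=\Z_p^m$ and let $G$ be a closed subgroup of $\GL(T)$. Suppose that there is $\gamma\in G\cap U_m$ such that, for each irreducible factor over $\Q_p$ of its characteristic polynomial, the product $\nu$ of the roots satisfies $v_p(\nu-1)\le t$. Then
\[
p^b\,\Hl(G,T/p^nT)=0\qquad\text{for every } n.
\]
\end{pro}

\begin{proof}
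\emph{Separating the eigenvalues.} Let $K$ be the compositum of the extensions of $\Q_p$ of degree at most $m$. It is a finite Galois extension of $\Q_p$, and it contains the eigenvalues $\alpha_1,\dots,\alpha_m$ of $\gamma$. Put $u=t+v_p([K:\Q_p])+1$ and consider the homomorphism
\[
\theta\colon{\mathcal O}_K^*\to(\Z/p^u\Z)^*,\qquad \theta(x)={\rm N}_{K/\Q_p}(x)\bmod p^u.
\]
It is invariant under $\Gal(K/\Q_p)$. The norm of $\alpha_i$ is $\nu^e$, where $\nu\in1+p^2\Z_p$ is as in the statement and $e$ divides $[K:\Q_p]$. Since $v_p(\nu^e-1)=v_p(\nu-1)+v_p(e)<u$, we get
\begin{equation}\label{nontrivial}
\theta(\alpha_i)\ne1\qquad(1\le i\le m).
\end{equation}

If $\theta(x)\ne\theta(y)$, then $v_p(x-y)<u$. Put $\kappa=u(m^2+m)^2$. Let $P,Q\in\Z_p[Y]$ be monic of degree at most $m^2+m$, with roots in ${\mathcal O}_K^*$. Suppose that $\theta$ never takes the same value at a root of $P$ and at a root of $Q$. Then their resultant has valuation at most $\kappa$, and so
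\begin{equation}\label{resultant}
p^\kappa\in P\,\Z_p[Y]+Q\,\Z_p[Y].
\end{equation}

\smallskip\emph{Linearizing the cocycle.} Let $Z\colon G\to T/p^nT$ satisfy the local conditions. After subtracting a coboundary, we may assume that $Z_\gamma=0$. By the cocycle relation,
\[
\Sigma=\left\{\begin{pmatrix}h&x\\0&1\end{pmatrix}\ \middle|\ h\in G,\ x\in T,\ x\bmod p^n=Z_h\right\}
\]
is a closed subgroup of $\GL_{m+1}(\Z_p)$. It surjects onto $G$ and contains $\widetilde\gamma={\rm diag}(\gamma,1)$. Let $H\subseteq\Sigma$ be given by Lemma~\ref{lattice}, and put $L=\log H$. The last row of every element of $L$ is zero. We may thus view $L$ as a $\Z_p$-submodule of $\End(T)\oplus T$. It is stable under conjugation by $\widetilde\gamma$, which is the operator
\[
\Ad(X,x)=(\gamma X\gamma^{-1},\gamma x).
\]

Let $\widetilde h\in H$. By the local conditions, $\widetilde h$ fixes modulo $p^n$ a column vector $(-y,1)$ with $y\in T$. As $\widetilde h\equiv1\pmod{p^2}$, we can write $\log\widetilde h=D(\widetilde h-1)$ with $D$ an integral matrix. Hence $\log\widetilde h$ kills this vector modulo $p^n$. In other words,
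\begin{equation}\label{linear}
x\in XT+p^nT\qquad\text{for all }(X,x)\in L.
\end{equation}

\smallskip\emph{Decomposing the lattice.} The characteristic polynomial $P$ of $\Ad$ on $\End(T)\oplus T$ has degree $m^2+m$. Its roots are the $\alpha_i/\alpha_j$ and the $\alpha_i$. Write $P=\prod_aP_a$, where $P_a$ collects the roots at which $\theta$ takes the value $a$. Since $\theta$ is Galois invariant, $P_a\in\Z_p[Y]$. By \eqref{resultant} applied to $P_a$ and $P/P_a$, the projector onto $\ker P_a(\Ad)$ lies in $p^{-\kappa}\Z_p[\Ad]$. Therefore
\begin{equation}\label{sum}
p^\kappa L\subseteq\sum_aL_a,\qquad L_a=L\cap\ker P_a(\Ad).
\end{equation}

Let $(X,x)\in L_a$, so that $P_a(\gamma)x=0$. Let $V_\alpha\subseteq T\otimes K$ denote the generalized eigenspaces of $\gamma$. Conjugation by $\gamma$ has the single eigenvalue $\alpha'/\alpha$ on $\Hom(V_\alpha,V_{\alpha'})$. So $X$ can have a nonzero component there only if $\theta(\alpha')=a\,\theta(\alpha)$. By \eqref{nontrivial}, this forces $\theta(\alpha')\ne a$. It follows that $Q_a(\gamma)X=0$, where
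\[
Q_a=\prod_{\theta(\alpha_i)\ne a}(Y-\alpha_i)\in\Z_p[Y].
\]
Now \eqref{linear} gives $Q_a(\gamma)x\in p^nT$. Applying \eqref{resultant} to $P_a$ and $Q_a$, we obtain $p^\kappa x\in p^nT$. By \eqref{sum},
\[
p^{2\kappa}x\in p^nT\qquad\text{for all }(X,x)\in L.
\]

The upper right entry of $\exp(X,x)$ is $\sum_{j\ge0}X^jx/(j+1)!$, and the matrices $X^j/(j+1)!$ are integral. Hence $p^{2\kappa}Z$ vanishes on the image of $H$ in $G$. This image has index bounded in terms of $p$ and $m$, and the class of $Z$ is killed by $p^{2\kappa}$ times that index.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{det}]
Part (i) follows from \eqref{incl} and Proposition~\ref{large}.

For part (ii), put $J=J(4)$, so that $c(2)=24J$. Let $k_0$ be the extension of $k$ corresponding to $\Gb_0$; its degree is at most $J$. Let $U$ be as in Proposition~\ref{large}, so that $(\det U)^{24}=1$. It suffices to make $U$ trivial over an extension of $k_0$ of degree at most $144$. Indeed, if $U\cong V_2/V_1$ with $V_1\subset V_2\subseteq V$ defined over $k_0$, then $U$ is a subgroup of $\A/V_1$.

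Since $\A$ is isogenous to $\A^\vee$, the module $U'=\Hom(U,\mu_p)$ also occurs in $\Vs$. If $U'\cong U$, then $\chi^{24\dim U}$ is trivial modulo $p$ over $k_0$. This is impossible, because $\chi\bmod p$ has order at least $(p-1)/[k_0:\Q]>96$ there. So $\dim U\le2$. If $\dim U=1$, we are done. Otherwise $\Vs=U\oplus U'$.

Suppose that $p$ divides the order of the image of $\Gb_0$ in $\GL(U)$. Being irreducible, this image contains the perfect group $\SL_2(\F_p)$ \cite[Proposition 15]{Ser}. Some product of commutators in $\Gal(\overline k/k_0)$ then acts as $-1$ on $U$, and hence on $U'$. Corollary~\ref{central} with $\Gamma=\{\pm1\}$ gives a contradiction.

So the $p$-elements of $\Gb_0$ act trivially on $U$, and therefore on $U'$. Thus $\Gb_0=C$, and it acts on $U\cong\F_{p^2}$ through a character $\beta$. Let $k_1/k_0$ be the extension, of degree at most $24$, cut out by $\det U=\beta^{p+1}$. Over $k_1$ the characters of $\Vs\otimes\overline\F_p$ are
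\begin{equation}\label{weights}
\beta,\quad\beta^{-1},\quad\chi\beta,\quad\chi\beta^{-1}.
\end{equation}

We now compare $V$ with $\End(V)$, as in \cite{CS}. The image $G'$ of $\Gal(\overline k/k_1)$ in $G_n$ has index less than $p$, so $H^1(G',\A[p^n])\ne0$. Write $G'=R\rtimes C_1$, where $R$ is the $p$-group acting trivially on $\Vs$ and $|C_1|$ is prime to $p$. For some $G'$-constituent $W'$ of $V$ we have
\[
\Hom_{C_1}(R,W')=H^1(G',W')\ne0.
\]
Fix a composition series of the $G'$-module $\A[p^n]$. Let $\mathfrak n$ be the set of endomorphisms of the group $\A[p^n]$ which map each term into the next smaller one. Then $R\subseteq1+\mathfrak n$. The subgroups $R\cap(1+\mathfrak n^j)$ filter $R$, with quotients embedding $C_1$-equivariantly in $\mathfrak n^j/\mathfrak n^{j+1}$. So $W'$ is also a $C_1$-constituent of $\End(V)$.

Consequently, one of the characters \eqref{weights} is a quotient of two of them. This gives $\beta^a\chi^{a'}=1$, with $a\in\{\pm1,\pm3\}$ and $a'\in\Z$. Raising to the power $p-1$ and using $\beta^{p+1}=1$, we find $\beta^{2a}=1$. Hence $U$ becomes trivial over an extension of $k_1$ of degree at most $6$.
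\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
In this proof, \emph{bounded} means bounded in terms of $g,d,\ell$. By restriction, we may replace $k$ by an extension of bounded degree and enlarge $d$ accordingly. We may thus assume that $\A[15]$ and $\mu_3$ are rational over $k$.

The maximal torus of $\A$ is then split, because a finite subgroup of $\GL_r(\Z)$ which is trivial modulo $3$ is trivial. All endomorphisms of $\B$ are defined over $k$ \cite[Theorem 2.4]{Sil}. So $\B$ is $k$-isogenous to a product of geometrically simple abelian subvarieties $\B_i$. Since $\B_i[15]$ is rational, $\B_i$ has good reduction wherever it has potentially good reduction \cite[\S2]{ST}.

For every $p$, the lattice $T$ has a Galois-stable filtration with free quotients $T_j$, such that each $T_j\otimes\Q_p$ is isomorphic to $\Q_p(1)$ or to some $T_p\B_i\otimes\Q_p$. By the Brauer--Nesbitt theorem, each constituent of $V$ is $\mu_p$ or a constituent of some $\B_i[p]$.

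Suppose that $\dim\B_i\ge2$. By admissibility, whatever $p$ is, $\B_i$ has good reduction at a place $v\nmid p$ of norm at most $\ell^d$. Let $\varphi$ be a Frobenius element at $v$. By Weil's theorem, for $r\ge1$ and $1\le w\le2\dim\B_i$,
\begin{equation}\label{weil}
\det\big(\varphi^r-1\mid{\textstyle\bigwedge^w}T_p\B_i\big)\ \text{ is a nonzero integer of size at most }(1+\ell^{drg})^{4^g}.
\end{equation}

\smallskip\emph{Large primes.} Let $p>d\,c(g)+1$, and suppose that $\Sw(k,\A[p^n])\ne0$ for some $n$. Let $W$ be given by Theorem~\ref{det}(i). Write $w=\dim W$, and let $r\le c(g)$ be the order of $\det W$. The order of $\chi\bmod p$ is at least $(p-1)/d>c(g)$. So $W$ is neither $\mu_p$ nor the whole $p$-torsion of an elliptic curve. Two possibilities remain.

If $W$ is a constituent of $\B_i[p]$ with $\dim\B_i\ge2$, then $p$ divides the integer \eqref{weil}. Otherwise $W$ is a one-dimensional constituent of $\E[p]$, for an elliptic factor $\E$. Then $\E$, or its quotient by a stable subgroup of order $p$, has a point of order $p$ over a field of degree at most $d\,c(g)$, and Theorem~\ref{merel} applies. In both cases $p$ is bounded. Hence there is a bounded $p_0$ such that $\Sw(k,\A[p^n])=0$ for all $p>p_0$ and all $n$.

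\smallskip\emph{Small primes.} Fix $p\le p_0$. We bound the exponent of $\Sw(k,\A[p^n])$ independently of $n$. We may replace $k$ by $k(\A[p^2])$, again enlarging $d$ by a bounded factor. Then $G\subseteq U_m$. In a basis of $T$ adapted to the filtration, the $m$ functions
\[
F_{j,w}(h)=\det\big(h-1\mid{\textstyle\bigwedge^w}T_j\big),\qquad1\le w\le{\rm rank}\,T_j,
\]
are polynomials over $\Z_p$ in the entries of $h\in G$. Each of them has bounded valuation at some element of $G$, as we now check.
\begin{itemize}
\item If $T_j$ comes from the torus, or from an elliptic curve with $w=2$, then $F_{j,w}=\chi-1$. The image of $\chi$ has index at most $d$ in $\Z_p^*$.
\item If $T_j$ comes from an elliptic curve $\E$ and $w=1$, the value of $F_{j,w}$ at a Frobenius element is $|\E(\F_v)|$ for almost all $v$. By Theorems~\ref{katz} and~\ref{merel}, only a bounded power of $p$ divides all these values.
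\item If $T_j$ comes from a factor of dimension at least $2$, we use \eqref{weil} with $r=1$.
\end{itemize}
By Lemma~\ref{simult}, there is a single $\gamma\in G$ at which all the $F_{j,w}$ have bounded valuation.

Consider an irreducible factor of the characteristic polynomial of $\gamma$. Let $w$ be its degree and $\nu$ the product of its roots. The factor divides the characteristic polynomial of $\gamma$ on some $T_j$. So $\nu$ is an eigenvalue of $\gamma$ on $\bigwedge^wT_j$, and $v_p(\nu-1)\le v_p(F_{j,w}(\gamma))$. By Proposition~\ref{small} and \eqref{incl}, a bounded power of $p$ kills $\Sw(k,\A[p^n])$ for every $n$.

Finally, $\Sw(k,\A[q])$ is the direct sum of the groups $\Sw(k,\A[p^n])$, over the prime powers $p^n$ exactly dividing $q$. Only the primes $p\le p_0$ contribute, each with bounded exponent. This proves the theorem.
\end{proof}

\end{document}
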